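\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\UD}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\UC}{\mathbb T}
\newcommand{\id}{\mathsf{id}}
\renewcommand{\Re}{\operatorname{\mathsf{Re}}}
\renewcommand{\Im}{\operatorname{\mathsf{Im}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ranges of chordal Loewner chains]{A short proof of the geometric characterization of chordal Loewner chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loewner Theory describes expanding families of simply connected domains by conformal mappings normalized at an interior point (the radial case) or at a boundary point (the chordal case). Contreras, D\'{\i}az-Madrigal and Gumenyuk proved that a continuously expanding family is the range of a Loewner chain of chordal type if and only if its initial domain is embedded in all the others conformally at one and the same prime end. We give a short proof of this theorem, including its refined form with prescribed order and angular derivatives. The proof rests on one elementary inequality for self-mappings of the half-plane. The same inequality shows that no change of time is needed when the conformal radius is locally absolutely continuous.
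\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Radial and chordal evolutions}
The method introduced by Loewner~\cite{Loewner} in 1923 studies a univalent function by including its image in an expanding family of domains. In the classical radial version, see~\cite[Chapter~6]{Pommerenke}, the Riemann mappings of these domains are normalized at an interior point, and time is measured by the conformal radius. In the chordal version, widely known through the work of Schramm~\cite{Schramm}, they are normalized at a boundary point. Such a normalization is not always possible. Moreover, angular derivatives are not continuous under locally uniform convergence, so it is not evident that the normalized mappings depend continuously on time.

\subsection{General Loewner chains}
We work in the framework of~\cite{BCM,SMP}, which covers both versions. Write $\UD$ for the unit disk, $\UC$ for the unit circle and $\UH$ for the upper half-plane. Values and derivatives at boundary points are always understood in the angular sense. For $d\in[1,+\infty]$, let $AC^d$ be the class of locally absolutely continuous functions on $[0,+\infty)$ whose derivative is in $L^d([0,T])$ for every $T>0$.

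\begin{definition}
Let $f_t:\UD\to\C$, $t\ge0$, be univalent functions with $f_s(\UD)\subset f_t(\UD)$ for $s\le t$. They form a {\it Loewner chain of order $d$} if
\begin{itemize}
\item[(LC)] for each compact $K\subset\UD$ and each $T>0$ there is $\eta\in L^d([0,T])$ with
$$|f_s(\zeta)-f_t(\zeta)|\le\int_s^t\eta(\xi)\,d\xi,\qquad \zeta\in K,\quad 0\le s\le t\le T.$$
\end{itemize}
The mappings $\varphi_{s,t}:=f_t^{-1}\circ f_s$ always satisfy $\varphi_{s,s}=\id$ and $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $s\le u\le t$. They form an {\it evolution family of order $d$} if, in addition,
\begin{itemize}
\item[(EF)] for each $\zeta\in\UD$ and each $T>0$ there is $\eta\in L^d([0,T])$ with
$$|\varphi_{s,u}(\zeta)-\varphi_{s,t}(\zeta)|\le\int_u^t\eta(\xi)\,d\xi,\qquad 0\le s\le u\le t\le T.$$
\end{itemize}
A Loewner chain is of {\it chordal type} if $(\varphi_{s,t})$ is an evolution family and there is $\tau\in\UC$ such that $\varphi_{s,t}(\tau)=\tau$ and $|\varphi'_{s,t}(\tau)|\le1$ for all $s\le t$.
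\end{definition}

\subsection{The problem and statement of the results}
By an {\it expanding family} we mean a family $(\Omega_t)_{t\ge0}$ of simply connected domains $\Omega_t\subsetneq\C$ with $\Omega_s\subset\Omega_t$ for $s\le t$. It is an {\it inclusion chain} if $t_n\to t$ implies $\Omega_{t_n}\to\Omega_t$ in the sense of kernel convergence with respect to the points of~$\Omega_0$. The problem is to decide when
\begin{equation}\label{range}
\{\Omega_t:t\ge0\}=\{f_t(\UD):t\ge0\}
\end{equation}
for some Loewner chain $(f_t)$ of chordal type. The answer involves the following notion from~\cite{CDG}.

\begin{definition}\label{def_adm}
Let $(\Omega_t)$ be an expanding family and let $g_t$ map $\UD$ conformally onto $\Omega_t$. Let $P_0$ be a prime end of $\Omega_0$ and $\sigma\in\UC$ the point corresponding to it under~$g_0$. The domain $\Omega_0$ is {\it embedded in $\Omega_t$ conformally at $P_0$} if $g_t^{-1}\circ g_0$ has at $\sigma$ an angular limit of modulus one and a finite angular derivative. This does not depend on the choice of $g_0$ and~$g_t$. The family is {\it chordally admissible} if one prime end $P_0$ has this property for all $t\ge0$.
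\end{definition}

\begin{theorem}[Contreras, D\'{\i}az-Madrigal, Gumenyuk {\cite[Theorem~1.10]{CDG}}]\label{th_geom}
An inclusion chain $(\Omega_t)$ is chordally admissible if and only if \eqref{range} holds for some Loewner chain $(f_t)$ of chordal type.
\end{theorem}

We prove this in a more precise form. Fix $\tau\in\UC$, and let $\Lambda^d_R$ be the set of non-decreasing real functions $\lambda\in AC^d$ with $\lambda(0)=0$. For $\lambda\in\Lambda^d_R$, call $(f_t)$ a {\it $(d,\lambda)$-chain} if it is a Loewner chain of order~$d$, the family $(\varphi_{s,t})$ is an evolution family of order~$d$, and
\begin{equation}\label{spectral}
\varphi_{s,t}(\tau)=\tau,\qquad \varphi_{s,t}'(\tau)=e^{\lambda(s)-\lambda(t)},\qquad 0\le s\le t.
\end{equation}
Every such chain is of chordal type. Given $w_0\in\Omega_0$, we denote by $r(t)$ the conformal radius of $\Omega_t$ at~$w_0$. By the Schwarz lemma, $r$ is non-decreasing.

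\begin{theorem}[Main Theorem]\label{th_main}
Let $(\Omega_t)$ be an expanding family such that $r$ is continuous for some $w_0\in\Omega_0$. Let $\tau\in\UC$ and $d\in[1,+\infty]$.
\begin{itemize}
\item[1.] The following are equivalent:
\begin{itemize}
\item[(a)] for every $\lambda\in\Lambda^d_R$ there is a $(d,\lambda)$-chain satisfying~\eqref{range};
\item[(b)] for some $\lambda\in\Lambda^d_R$ there is a $(d,\lambda)$-chain satisfying~\eqref{range};
\item[(c)] $(\Omega_t)$ is chordally admissible.
\end{itemize}
\item[2.] If a $(d,\lambda)$-chain with $f_t(\UD)=\Omega_t$ for all $t\ge0$ exists for some $\lambda\in\Lambda^d_R$, then one exists for every $\lambda\in\Lambda^d_R$.
\item[3.] If $(\Omega_t)$ is chordally admissible and $r\in AC^1$, then for every $\lambda\in\Lambda^1_R$ there is a $(1,\lambda)$-chain with $f_t(\UD)=\Omega_t$ for all $t\ge0$.
\end{itemize}
\end{theorem}

For L-admissible families of order $d$, that is, for $r\in AC^d$, Statements~1 and~2 are the Main Theorem of~\cite[Theorem~4.8]{CDG}. Statement~3 is a by-product of our proof.

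The general plan is that of~\cite{CDG}: normalize the Riemann mappings at the prime end, show that a certain monotone parameter is continuous, and use this parameter as the new time. The difficulty is the continuity. In~\cite[Section~3]{CDG} it is obtained from two separate convergence theorems for univalent self-mappings, one for increasing and one for decreasing sequences of domains. These rely on hyperbolic estimates in a sector, on normal families, and on a factorization lemma proved with the theorems of Koebe and Lehto--Virtanen.

A second route follows from later work of Bracci, Contreras, D\'{\i}az-Madrigal and Gumenyuk \cite[Theorem~3.5]{BCDG}. They showed that the trajectory of a regular contact point of an evolution family, and the angular derivative along it, are locally absolutely continuous. Applied to a radial chain, this leads to Theorem~\ref{th_geom} and also to Statement~3, so only the proof of that statement is new here. Their argument uses Herglotz vector fields, the product formula for one-parameter semigroups, and the theory of boundary null points of infinitesimal generators.

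We replace these arguments by inequality~\eqref{key}, proved in Section~\ref{S_ineq}. The theorems are deduced from it in Section~\ref{S_main}. No result of Loewner Theory is used. Beyond elementary function theory we need only Nevanlinna's integral formula and, to see that $r$ is continuous for an inclusion chain, the Carath\'eodory kernel theorem.

\section{Self-mappings of the half-plane}\label{S_ineq}

We start from the following classical result; see \cite[Chapter~II]{Donoghue} and \cite[\S26]{Valiron}.

\begin{result}\label{Nev}
Every holomorphic $\psi:\UH\to\UH$ has the form
$$\psi(z)=\beta+\alpha z+\int_\R\frac{1+xz}{x-z}\,d\mu(x),$$
where $\beta\in\R$, $\alpha\ge0$, and $\mu$ is a finite positive Borel measure on~$\R$. Moreover, $\psi(z)/z\to\alpha$ as $z\to\infty$ non-tangentially.
\end{result}

We write $\psi'(\infty):=\alpha$. If $\phi$ is another holomorphic self-mapping of $\UH$ and $\phi'(\infty)>0$, then $\phi(iy)\to\infty$ non-tangentially as $y\to+\infty$, and therefore
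\begin{equation}\label{chain}
(\psi\circ\phi)'(\infty)=\psi'(\infty)\,\phi'(\infty).
\end{equation}

\begin{remark}\label{Cayley}
For $\sigma\in\UC$ let $H_\sigma(\zeta):=i(\sigma+\zeta)/(\sigma-\zeta)$ be the Cayley map of $\UD$ onto $\UH$ that sends $\sigma$ to~$\infty$. Let $\varphi:\UD\to\UD$ be holomorphic, $\omega\in\UC$, and $\psi:=H_\omega\circ\varphi\circ H_\sigma^{-1}$. The identity
$$\frac{\psi(z)}{z}\cdot\frac{\omega-\varphi(\zeta)}{\sigma-\zeta}=\frac{\omega+\varphi(\zeta)}{\sigma+\zeta},\qquad z=H_\sigma(\zeta),$$
shows that $\psi'(\infty)>0$ if and only if $\varphi(\sigma)=\omega$ and $\varphi'(\sigma)$ exists and is finite. In this case $\psi'(\infty)\,\varphi'(\sigma)=\omega/\sigma$.
\end{remark}

In the next lemma everything except~\eqref{key} is standard.

\begin{lemma}\label{lem}
Let $\psi:\UH\to\UH$ be holomorphic, with $\psi(i)=i$ and $\alpha:=\psi'(\infty)>0$. Then $\alpha\le1$, and for all $z\in\UH$,
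\begin{gather}
J_\psi(z):=\frac{\Im\psi(z)}{\Im z}-\alpha\ge0,\label{Julia}\\
|\psi(z)-z|\le(1-\alpha)\,\frac{|1+z^2|}{\Im z},\label{growth}\\
1-\alpha\le4J_\psi(z)+\frac{1+|z|^2}{4\alpha}\,\big(1-|\psi'(i)|^2\big).\label{key}
\end{gather}
\end{lemma}

\begin{proof}
In Theorem~\ref{Nev}, the condition $\psi(i)=i$ means that $\beta=0$ and $\mu(\R)=1-\alpha$. Hence $\alpha\le1$ and
$$\psi(z)=z+(1+z^2)\int_\R\frac{d\mu(x)}{x-z},\qquad J_\psi(z)=\int_\R\frac{1+x^2}{|x-z|^2}\,d\mu(x).$$
This gives \eqref{Julia} and~\eqref{growth}. Put
$$A:=\int_\R\frac{d\mu(x)}{x-i},\qquad I:=\Im A=\int_\R\frac{d\mu(x)}{1+x^2}.$$
Then $\psi'(i)=1+2iA$, and $|A|^2\le(1-\alpha)I$ by the Cauchy--Schwarz inequality. Thus
$$1-|\psi'(i)|^2=4I-4|A|^2\ge4\alpha I.$$
To obtain~\eqref{key}, integrate with respect to $\mu$ the inequality
$$1\le4\,\frac{1+x^2}{|x-z|^2}+\frac{1+|z|^2}{1+x^2}.$$
It holds because the first term on the right is at least $1$ when $|x|\ge|z|$, and the second is at least $1$ when $|x|\le|z|$.
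\end{proof}

\begin{remark}
The boundary Schwarz lemma of Unkelbach~\cite{Unkelbach} reads $1-|\psi'(i)|\le2(1-\alpha)$ in this notation. Inequality~\eqref{key} goes in the opposite direction, and the term $J_\psi(z)$ cannot be dropped from it. Indeed, if $\mu$ is a point mass of size $1/2$ moving to infinity, then $\alpha=1/2$ while $\psi'(i)\to1$.
\end{remark}

\section{Expanding families and chordal Loewner chains}\label{S_main}

\subsection{Normalized conformal mappings}\label{SS_norm}
Let $(\Omega_t)$ be an expanding family and $w_0\in\Omega_0$.

\begin{definition}
A family of conformal mappings $F_t$ of $\UH$ onto $\Omega_t$, $t\ge0$, is {\it adapted} if
$$F_t(i)=w_0\quad\text{and}\quad c(t):=(F_t^{-1}\circ F_0)'(\infty)>0\qquad\text{for all }t\ge0.$$
\end{definition}

If $(\Omega_t)$ is chordally admissible, then an adapted family exists. Indeed, with $g_t$ and $\sigma$ as in Definition~\ref{def_adm}, put $\sigma_t:=(g_t^{-1}\circ g_0)(\sigma)$ and $G_t:=g_t\circ H_{\sigma_t}^{-1}$. By Remark~\ref{Cayley}, $(G_t^{-1}\circ G_0)'(\infty)>0$. Let $b(t):=G_t^{-1}(w_0)$ and $F_t(z):=G_t\big(\Re b(t)+z\Im b(t)\big)$. Then $F_t(i)=w_0$, and by~\eqref{chain},
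\begin{equation}\label{c_formula}
c(t)=\frac{\Im b(0)}{\Im b(t)}\,(G_t^{-1}\circ G_0)'(\infty)>0.
\end{equation}

For any adapted family write $\psi_{s,t}:=F_t^{-1}\circ F_s$, $s\le t$. Applying \eqref{chain} to $\psi_{0,t}=\psi_{s,t}\circ\psi_{0,s}$ and using $r(t)=2|F_t'(i)|$, we find
\begin{equation}\label{data}
\psi_{s,t}(i)=i,\qquad\psi_{s,t}'(\infty)=\frac{c(t)}{c(s)},\qquad|\psi_{s,t}'(i)|=\frac{r(s)}{r(t)}.
\end{equation}
So Lemma~\ref{lem} applies to every $\psi_{s,t}$. In particular, $c$ is non-increasing, with $c(0)=1$, and by~\eqref{growth},
\begin{equation}\label{rigid}
c(s)=c(t)\ \Longrightarrow\ F_s=F_t.
\end{equation}

\subsection{Proof of the Main Theorem}

\subsubsection{Auxiliary statements}
The first proposition is the central step.

\begin{proposition}\label{pr_cont}
Let $(F_t)$ be an adapted family. If $r$ is continuous, then so is~$c$. If $r\in AC^1$, then $c\in AC^1$.
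\end{proposition}

\begin{proof}
Fix $T>0$ and $\varepsilon>0$. For $R\ge1$ put
$$z_t:=\psi_{0,t}(iR),\qquad m(t):=\frac{\Im z_t}{R\,c(t)}.$$
Then $m(0)=1$. Since $\psi_{0,T}'(\infty)=c(T)$, we can fix $R$ so large that $m(T)\le1+\varepsilon$.

Let $0\le s\le t\le T$. As $\psi_{s,t}(z_s)=z_t$, we have
$$J_{\psi_{s,t}}(z_s)=\frac{c(t)}{c(s)}\cdot\frac{m(t)-m(s)}{m(s)}.$$
By~\eqref{Julia}, $m$ is non-decreasing. Hence $m\ge1$ and $J_{\psi_{s,t}}(z_s)\le m(t)-m(s)$. Further, $|z_s|\le2R$ by~\eqref{growth}, while \eqref{data} gives
$$\psi_{s,t}'(\infty)\ge c(T),\qquad 1-|\psi_{s,t}'(i)|^2\le2\,\frac{r(t)-r(s)}{r(0)}.$$
Now \eqref{key}, applied to $\psi_{s,t}$ at the point $z_s$, yields
$$0\le c(s)-c(t)\le1-\frac{c(t)}{c(s)}\le4\big(m(t)-m(s)\big)+C\big(r(t)-r(s)\big),$$
where $C:=3R^2/\big(c(T)r(0)\big)$. The total increase of $m$ on $[0,T]$ is at most~$\varepsilon$. Therefore, for any finite collection of non-overlapping intervals $[s_j,t_j]\subset[0,T]$,
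$$\sum_j|c(t_j)-c(s_j)|\le4\varepsilon+C\sum_j\big(r(t_j)-r(s_j)\big).$$
Since $\varepsilon$ is arbitrary and $C$ does not depend on the intervals, both assertions follow (for the first one, take a single interval).
\end{proof}

The second proposition turns regularity of $c$ into regularity of the chain. Criteria of this kind for~(EF) are known; see \cite[Proposition~4.9]{CDG}, which is based on an estimate similar to~\eqref{growth}, and the theorem of Goryainov presented in~\cite[Section~4]{Gum}.

\begin{proposition}\label{pr_chain}
Let $(F_t)$ be an adapted family with $c\in AC^d$. Let $\lambda\in\Lambda_R^d$ and $k:=c\,e^{-\lambda}$. Then
$$f_t(\zeta):=F_t\big(k(t)H_\tau(\zeta)\big)$$
defines a $(d,\lambda)$-chain with $f_t(\UD)=\Omega_t$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Clearly $f_t$ maps $\UD$ conformally onto $\Omega_t$, and
$$\Phi_{s,t}(z):=\big(H_\tau\circ\varphi_{s,t}\circ H_\tau^{-1}\big)(z)=\psi_{s,t}\big(k(s)z\big)/k(t).$$
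By~\eqref{data}, $\Phi_{s,t}'(\infty)=e^{\lambda(t)-\lambda(s)}$. So \eqref{spectral} follows from Remark~\ref{Cayley}.

The function $k$ belongs to $AC^d$, is non-increasing, and satisfies $0<k\le1$ and $k(t)/k(s)\le c(t)/c(s)$ for $s\le t$. Fix $T>0$ and let $0\le s\le t\le T$. Applying \eqref{Julia} and \eqref{growth} to $\psi_{s,t}$ at the point $k(s)z$, we get $\Im\Phi_{s,t}(z)\ge\Im z$ and
\begin{equation}\label{Phi}
|\Phi_{s,t}(z)-z|\le\frac{k(s)-k(t)}{k(T)}\left(|z|+\frac{1+|z|^2}{k(T)^2\,\Im z}\right).
\end{equation}
These two bounds show that for each compact $K\subset\UD$ there is a closed disk $B\subset\UD$ containing $K$ and all the sets $\varphi_{s,t}(K)$, $0\le s\le t\le T$. Since $|(H_\tau^{-1})'|\le2$ in $\UH$, inequality~\eqref{Phi} also gives a constant $C$ such that
\begin{equation}\label{phi}
|\varphi_{u,t}(w)-w|\le C\int_u^t|k'(\xi)|\,d\xi,\qquad w\in B,\quad0\le u\le t\le T.
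\end{equation}
Taking $w:=\varphi_{s,u}(\zeta)$ with $\zeta\in K$, we obtain~(EF).

By the above, the functions $f_t=f_T\circ\varphi_{t,T}$, $t\le T$, are uniformly bounded on each compact subset of~$\UD$. By the Cauchy estimates, there is $M$ such that $|f_t'|\le M$ on $B$ for all $t\le T$. Hence for $\zeta\in K$,
$$|f_s(\zeta)-f_t(\zeta)|=|f_t(\varphi_{s,t}(\zeta))-f_t(\zeta)|\le M\,|\varphi_{s,t}(\zeta)-\zeta|,$$
and (LC) follows from~\eqref{phi}.
\end{proof}

\subsubsection{Proof of Statement~1 of Theorem~\ref{th_main}}
Assume (c) and choose an adapted family~$(F_t)$. By Proposition~\ref{pr_cont}, $c$ is continuous, so its range is an interval $(a,1]$ or $[a,1]$. Put $\chi(t):=a+(1-a)e^{-t}$ in the first case and $\chi(t):=\max\{a,1-t\}$ in the second. Then $\chi$ is Lipschitz, non-increasing, and has the same range as~$c$. The function
$$\theta(t):=\min\{s\ge0:c(s)=\chi(t)\}$$
is non-decreasing, and $\theta(0)=0$. Hence $(F_{\theta(t)})$ is an adapted family for the expanding family $(\Omega_{\theta(t)})$, with $c\circ\theta=\chi\in AC^d$ in place of~$c$. By~\eqref{rigid}, each $\Omega_s$ occurs among the domains $\Omega_{\theta(t)}$. Proposition~\ref{pr_chain} now gives~(a).

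Obviously (a) implies (b). Assume (b). Both $f_0(\UD)$ and $\Omega_0$ are the smallest element of the set~\eqref{range}, so they coincide. Let $P_0$ be the prime end of $\Omega_0$ corresponding to $\tau$ under~$f_0$. Each $\Omega_t$ equals $f_u(\UD)$ for some $u\ge0$, and $f_u^{-1}\circ f_0$ fixes $\tau$ and has a finite angular derivative there. Thus $\Omega_0$ is embedded in $\Omega_t$ conformally at $P_0$, which proves~(c).\qed

\subsubsection{Proof of Statements~2 and~3 of Theorem~\ref{th_main}}
Let $(g_t)$ be a $(d,\lambda_0)$-chain with $g_t(\UD)=\Omega_t$ for all $t\ge0$. Use these mappings and $\sigma:=\tau$ in the construction of Section~\ref{SS_norm}. Then $G_t=g_t\circ H_\tau^{-1}$, and the function
$$b(t)=H_\tau\big((g_t^{-1}\circ g_0)(\zeta_0)\big),\qquad\zeta_0:=g_0^{-1}(w_0),$$
belongs to $AC^d$ by~(EF). By \eqref{c_formula} and Remark~\ref{Cayley}, $c(t)=e^{\lambda_0(t)}\Im b(0)/\Im b(t)$. So $c\in AC^d$, and Proposition~\ref{pr_chain} proves Statement~2.

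Under the hypotheses of Statement~3, an adapted family exists, and $c\in AC^1$ by Proposition~\ref{pr_cont}. It remains to apply Proposition~\ref{pr_chain} with $d=1$.\qed

\subsection{Proof of Theorem~\ref{th_geom}}
We use the following part of the Carath\'eodory kernel theorem \cite[Theorem~1.8]{Pommerenke}.

\begin{result}
Let $h_n$ and $h$ be univalent in $\UD$, with $h_n(0)=h(0)=w_0$, $h_n'(0)>0$ and $h'(0)>0$. If $h_n(\UD)\to h(\UD)$ in the sense of kernel convergence with respect to $w_0$, then $h_n\to h$ locally uniformly in~$\UD$.
\end{result}

In particular $h_n'(0)\to h'(0)$, so $r$ is continuous for every inclusion chain. If the inclusion chain is chordally admissible, then Statement~1 of Theorem~\ref{th_main}, with $d=\infty$ and $\lambda\equiv0$, provides a Loewner chain of chordal type satisfying~\eqref{range}. Conversely, the proof that (b) implies~(c) used only \eqref{range} and the fact that each $\varphi_{0,u}$ fixes $\tau$ with finite angular derivative. It therefore applies to every Loewner chain of chordal type.\qed

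\end{document}
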